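# Dispersion for the Schrödinger equation with BV coefficients: the sharp threshold and a counterexample to Banica's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banica conjectured that the equation $iu_t+(a u_x)_x=0$ on $\mathbb R$ satisfies the $L^1\to L^\infty$ bound $C|t|^{-1/2}$ for every coefficient $a\in BV$ with $\inf a>0$. Beli, Ignat and Zuazua proved this when $\operatorname{Var}(\log a)<2\pi$ and asked whether that condition is sharp. We show that it is: the conjecture fails for a continuous monotone coefficient with $\operatorname{Var}(\log a)=2\pi$. We also determine what remains true. The conjecture holds, with no smallness assumption, if $a'$ has no Cantor part. It holds for every BV coefficient when $|t|\ge1$. For short times the bound $|t|^{-1+\delta}$ always holds with some $\delta=\delta(a)>0$, and no $\delta>0$ works for all $a$. The proofs use the expansion of the heat kernel of a weighted network as a sum over paths, continued to imaginary time.

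## 1. Introduction

Call $a:\mathbb R\to\mathbb R$ *admissible* if it has bounded variation and $\inf a>0$. Let $L_a=-\partial_x a\,\partial_x$ be the self-adjoint operator on $L^2(\mathbb R)$ with form domain $H^1(\mathbb R)$. Put
$$U_a(t)=e^{-itL_a},\qquad V(a)=\operatorname{Var}(\log a)=|D\log a|(\mathbb R).$$
We study the dispersive estimate
$$\|U_a(t)\|_{L^1\to L^\infty}\le C_a|t|^{-1/2},\qquad t\neq0. \tag{D}$$

### Previous results

- Banica [1] proved (D) for step functions with finitely many jumps. She conjectured that it holds for all admissible $a$ (see the introduction of [5]). Banica and Ignat [2] extended her theorem to trees.
- Burq and Planchon [5] proved local smoothing and non-endpoint Strichartz estimates for all admissible $a$. Their method does not give (D).
- Beli, Ignat and Zuazua [3] proved (D) when $V(a)<2\pi$. For the *wave* equation they showed that the constant in the analogous estimate is unbounded over step functions of any given variation $V\ge2\pi$. They left open whether their Schrödinger theorem is sharp, and whether (D) fails for any admissible coefficient.

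The condition $V(a)<2\pi$ reappears in the work of Frey and Schippa [7]. To our knowledge, [3] is the best previous result on (D) for general BV coefficients.

### New results

Call $a$ a *ramp* if it is admissible, continuous, nondecreasing, and constant near $-\infty$ and near $+\infty$. Our first theorem disproves the conjecture and answers the question of [3], including the endpoint.

**Theorem 1.** *For every $V\ge2\pi$ there is a ramp $a$ with $V(a)=V$ and*
$$\limsup_{t\downarrow0}\ t^{1/2}\|U_a(t)\|_{L^1\to L^\infty}=\infty .$$

The singular part $D^s\log a$ of the measure $D\log a$ is the sum of an atomic part and a singular continuous part, called the Cantor part. The Cantor part is the only obstruction to (D).

**Theorem 2.** *Let $a$ be admissible. Then (D) holds in each of the following cases:*

1. *$D\log a$ has no Cantor part;*
2. *$|D^s\log a|(\mathbb R)<2\pi$.*

The first case allows infinitely many jumps and an absolutely continuous part, both of arbitrary finite variation. Theorem 1 shows that $2\pi$ is optimal in the second case.

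**Theorem 3.** *For every $V<\infty$ there is $\delta\in(0,\frac12)$ such that every admissible $a$ with $V(a)\le V$ satisfies*
$$\|U_a(t)\|_{L^1\to L^\infty}\le C_a\begin{cases}|t|^{-1/2},&|t|\ge1,\\ |t|^{-1+\delta},&0<|t|\le1.\end{cases}$$

**Theorem 4.** *For every $\varepsilon>0$ there are a ramp $a$ and times $t_n\downarrow0$ such that*
$$\|U_a(t_n)\|_{L^{p'}\to L^p}\ge t_n^{-(1-2/p)+\varepsilon}\qquad\text{for all } p\in[2,\infty].$$

Interpolating Theorem 3 with unitarity gives the short-time bound $C_a|t|^{-(1-2/p)}$ from $L^{p'}$ to $L^p$. So the optimal short-time exponent over all admissible coefficients is $1-2/p$, twice the free exponent. In particular, the $L^{p'}\to L^p$ version of the conjecture fails for every $p>2$.

### Method

Camilli and Corrias [6], following Roth [11], write the heat kernel of a weighted network as a sum of Gaussians over paths, weighted by reflection and transmission coefficients. They obtain sharp bounds by estimating this sum term by term.

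The operator $L_a$ is the Laplacian of a weighted line whose vertices are distributed according to a measure. In imaginary time the Gaussians have constant modulus. The total absolute weight of the paths crossing the medium is then $\sec(V(a)/4)$, which blows up at $V(a)=2\pi$. Our main observation is that the quadratic phases of the Gaussians can be made to cancel the signs of these weights.

We also use several older ideas. Rationally independent layer widths appear in the wave counterexample of [3]. Wiener's lemma is used for dispersive estimates in [1, 9]. The role of the Cantor part is an instance of the Wiener–Pitt phenomenon [14]. Section 5 is inspired by Newman's proof of Wiener's lemma [10] and by Sjöstrand's algebra [12]. Section 6 uses the Gauss sum identity behind the Talbot effect [4].

**Notation.** For a finite complex measure $\nu$ on $\mathbb R$, put $\hat\nu(k)=\int e^{iks}\,d\nu(s)$. These functions form a Banach algebra $\mathcal B$ with norm $\|\hat\nu\|_{\mathcal B}=|\nu|(\mathbb R)$. We write
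$$\Sigma(\theta)=\begin{pmatrix}0&e^{-i\theta}\\ e^{i\theta}&0\end{pmatrix}.$$

## 2. The kernel as a sum over paths

### 2.1. Reduction to a weighted line

Put $y=\int_0^xa^{-1/2}$ and $w(y)=a(x)^{1/2}$. Then $dx=w\,dy$, and $L_a$ becomes $-w^{-1}\partial_yw\,\partial_y$ on $L^2(w\,dy)$. If $a$ is a step function, this is the Kirchhoff Laplacian of a path graph with edge weights $w$.

Conjugating by $w^{1/2}$ gives a self-adjoint operator $H\ge0$ on $L^2(dy)$. The $L^{p'}\to L^p$ norms of $U_a(t)$ and $e^{-itH}$ are comparable, with constants depending only on $\inf a$ and $\sup a$.

The operator $H$ is unchanged if $w$ is multiplied by a constant, so we normalize $w(-\infty)=1$. Thus $H$ depends only on the real measure
$$\mu=\tfrac12D\log w,\qquad m:=|\mu|(\mathbb R)=V(a)/4 .$$
Every finite real measure $\mu$ arises in this way: take $w(y)=\exp(2\mu((-\infty,y]))$ and $x=\int_0^yw$.

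The map $x\mapsto y$ is bi-Lipschitz, so it preserves the decomposition into absolutely continuous, atomic and Cantor parts. An atomless positive measure on $[0,1]$ gives a ramp.

To treat atoms together with the rest of $\mu$, we stretch them into intervals. Let $Y:\mathbb R\to\mathbb R$ be the nondecreasing 1-Lipschitz inverse of $y\mapsto y+|\mu|((-\infty,y])$. It pushes Lebesgue measure $dr$ forward to $dy+d|\mu|$. Put
$$\rho=\frac{d\mu}{dy+d|\mu|}\circ Y,\qquad g(r)=\int_{-\infty}^r\rho .$$
Then $Y$ pushes $\rho\,dr$ forward to $\mu$, and $\|\rho\|_{L^1}=m$. Also $e^{2g(r)}=w(Y(r))$ unless $Y(r)$ is an atom of $\mu$.

For $\mathbf r\in\mathbb R^{2l}$, put $s(\mathbf r)=2\sum_{j}(-1)^jY(r_j)$. Define $A_0=1$ and
$$A_l(k)=\int_{r_1<\dots<r_{2l}}e^{iks(\mathbf r)}\prod_j\rho(r_j)\,d\mathbf r,\qquad A=\sum_{l\ge0}A_l. \tag{1}$$
Then $A$ is the transform of a measure on $[0,\infty)$, and $\|A\|_{\mathcal B}\le\cosh m$.

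### 2.2. The kernel

For $\operatorname{Re}\zeta>0$ and bounded $F$, let
$$\Phi_\zeta(F)=\frac1{2\pi}\int_{\mathbb R}e^{-\zeta k^2}F(k)\,dk .$$
For $F=\hat\nu\in\mathcal B$ we have
$$\Phi_\zeta(F)=(4\pi\zeta)^{-1/2}\int e^{-s^2/4\zeta}\,d\nu(s),\qquad|\Phi_\zeta(F)|\le(4\pi|\zeta|)^{-1/2}\|F\|_{\mathcal B}. \tag{2}$$

**Lemma 5.** *We have $|A(k)|\ge1$ for $\operatorname{Im}k\ge0$. Put $T=1/A$. For $\operatorname{Re}\zeta>0$, the operator $e^{-\zeta H}$ has kernel $\Phi_\zeta(G_{x,y}T)$, where*
$$G_{x,y}=G_{y,x}\in\mathcal B,\qquad\|G_{x,y}\|_{\mathcal B}\le e^{2m}.$$
*If $\mu$ is supported in $[0,1]$, $x<0$ and $y>1$, then $G_{x,y}(k)=e^{ik(y-x)}$.*

*Proof.* Consider the system $X'=\rho\,\Sigma(2kY)X$ in the variable $r$. Given a solution, set
$$u=e^{-g}(e^{ikY}X_1+e^{-ikY}X_2),\qquad v=ik\,e^{g}(e^{ikY}X_1-e^{-ikY}X_2).$$
Differentiation gives $\partial_ru=Y'e^{-2g}v$ and $\partial_rv=-k^2Y'e^{2g}u$. Hence $u$ and $v$ are functions of $y=Y(r)$. As such they satisfy $v=w\,\partial_yu$ and $-\partial_y(w\,\partial_yu)=k^2wu$.

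For $\operatorname{Im}k\ge0$, define two solutions by
$$X^+(r)=\sum_{n\ge0}(-1)^n\int_{r<r_1<\dots<r_n}\Sigma(2kY(r_1))\cdots\Sigma(2kY(r_n))\binom10\prod_j\rho(r_j)\,d\mathbf r,$$
$$X^-(r)=\sum_{n\ge0}\int_{r>r_1>\dots>r_n}\Sigma(2kY(r_1))\cdots\Sigma(2kY(r_n))\binom01\prod_j\rho(r_j)\,d\mathbf r.$$
Put
$$\alpha_+=X_1^+,\qquad\beta_+=e^{-2ikY}X_2^+,\qquad\alpha_-=X_2^-,\qquad\beta_-=e^{2ikY}X_1^-.$$
Even $n$ contribute to $\alpha_\pm$ and odd $n$ to $\beta_\pm$. Since $Y$ is monotone, every exponential in these four functions has the form $e^{iks}$ with $s\ge0$. So the series converge, and $\alpha_\pm,\beta_\pm$ are transforms of measures on $[0,\infty)$ with
$$\|\alpha_\pm\|_{\mathcal B}\le\cosh m,\qquad\|\beta_\pm\|_{\mathcal B}\le\sinh m.$$
Moreover, $(\alpha_\pm,\beta_\pm)\to(1,0)$ as $r\to\pm\infty$, and $\alpha_+\to A$ as $r\to-\infty$.

From $\alpha_+'=\rho\beta_+$ and $\beta_+'=-2ikY'\beta_++\rho\alpha_+$ we get
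$$(|\alpha_+|^2-|\beta_+|^2)'=-4(\operatorname{Im}k)\,Y'|\beta_+|^2\le0 .$$
Hence $|\alpha_+|\ge1$ everywhere, and $|A|\ge1$.

Since $\Sigma$ has trace zero, $\det(X^+,X^-)=\alpha_+\alpha_--\beta_+\beta_-$ is constant. Letting $r\to-\infty$ shows that it equals $A$. The associated solutions $u_\pm$ therefore satisfy, away from atoms,
$$w^{1/2}u_\pm=e^{\pm iky}(\alpha_\pm+\beta_\pm),\qquad w(u_-'u_+-u_-u_+')=-2ikA .$$
So for $\operatorname{Im}k>0$ the kernel of $(H-k^2)^{-1}$ is $\frac i{2k}G_{x,y}(k)T(k)$, where for $x<y$
$$G_{x,y}=G_{y,x}=e^{ik(y-x)}\,(\alpha_-+\beta_-)|_x\,(\alpha_++\beta_+)|_y .$$
The function $G_{x,y}T$ is continuous and bounded by $e^{2m}$ on $\operatorname{Im}k\ge0$. Zero is not an eigenvalue of $H$. By Stone's formula, tested on compactly supported functions, the spectral measure of $H$ at $k^2$ therefore has kernel
$$\frac1{2\pi}\big[(G_{x,y}T)(k)+(G_{x,y}T)(-k)\big]\,dk,\qquad k>0.$$
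Integrating against $e^{-\zeta k^2}$ gives the stated kernel. The last assertion follows from the series for $X^\pm$. ∎

As $\eta\downarrow0$, the operators $e^{-(\eta+it)H}$ converge strongly to $e^{-itH}$. Hence
$$\|e^{-itH}\|_{L^1\to L^\infty}\le\liminf_{\eta\downarrow0}\ \sup_{x,y}|\Phi_{\eta+it}(G_{x,y}T)|. \tag{3}$$

For $\mu=\sum_{j=1}^Nb_j\delta_{z_j}$ with $z_1<\dots<z_N$, formula (1) reads
$$A(k)=\big[e^{b_1\Sigma(2kz_1)}\cdots e^{b_N\Sigma(2kz_N)}\big]_{11}. \tag{4}$$
For real $b$ and $\theta$, the matrix $e^{b\Sigma(\theta)}=\cosh b+\Sigma(\theta)\sinh b$ belongs to $SU(1,1)$. So any product $\Pi$ of such matrices satisfies $|\Pi_{11}|^2-|\Pi_{12}|^2=1$.

### 2.3. The path expansion

Let
$$\Delta_l=\{\mathbf r\in\mathbb R^{2l}:r_1<r_2>r_3<\dots<r_{2l}\}.$$
A point of $\Delta_l$ lists the turning points of a path that crosses the medium from right to left with $2l$ reflections. The quantity $s(\mathbf r)$ is the excess length of this path.

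Let $E_{2l}$ be the number of permutations of $\{1,\dots,2l\}$ with this alternating pattern. André's theorem [13] states that
$$\sum_{l\ge0}E_{2l}\frac{x^{2l}}{(2l)!}=\sec x,\qquad|x|<\pi/2.$$

**Lemma 6.** *If $m<\pi/2$, then $T\in\mathcal B$ and*
$$T=\sum_{l\ge0}(-1)^lT_l,\qquad T_0=1,\qquad T_l(k)=\int_{\Delta_l}e^{iks(\mathbf r)}\prod_j\rho(r_j)\,d\mathbf r,$$
*with $\sum_l\|T_l\|_{\mathcal B}\le\sec m$.*

*Proof.* Each ordering of $r_1,\dots,r_{2l}$ has mass $m^{2l}/(2l)!$ for the measure $\prod|\rho(r_j)|\,d\mathbf r$. André's theorem gives the norm bound.

Fix $l\ge1$. For $1\le j\le l$, let $C_j$ be the integral of the same integrand over the set defined by:

- $r_{2i-1}<r_{2i}$ for all $i$;
- $r_{2i}<r_{2i+1}$ for $i<j$;
- $r_{2i}>r_{2i+1}$ for $j\le i<l$.

Then $T_l=C_1$ and $A_l=C_l$. For $0<j<l$, the product $A_jT_{l-j}$ leaves the order of $r_{2j}$ and $r_{2j+1}$ free, so it equals $C_j+C_{j+1}$. Hence $\sum_{j=0}^l(-1)^{l-j}A_jT_{l-j}$ telescopes to zero. Summing over $l$ gives $A\sum_l(-1)^lT_l=1$. ∎

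## 3. The counterexample at the threshold

### 3.1. Averages of the kernel

Let $\mathcal P_m$ be the set of positive measures of mass $m$ on $[0,1]$, with the weak topology. It is a compact metrizable space.

The atomless measures form a dense $G_\delta$ subset of $\mathcal P_m$. Indeed, they are dense, and for each $n$ the measures having an atom of mass at least $1/n$ form a closed set.

For $\mu\in\mathcal P_m$, let $z:(0,m)\to[0,1]$ be its quantile function. The substitution $u=g(r)$ shows that in (1) and in Lemma 6 we may replace $\rho(r)\,dr$ by Lebesgue measure $du$ on $(0,m)$, and $Y(r)$ by $z(u)$.

From now on, $I\subset(-\infty,0)$ and $J\subset(1,\infty)$ denote bounded nonempty open intervals. For $t>0$, put
$$K_\mu(t;I,J)=\frac1{|I||J|}\int_Je^{-itH}\mathbf 1_I\,dy .$$
By Hölder's inequality,
$$\|e^{-itH}\|_{L^{p'}\to L^p}\ge(|I||J|)^{1/p}\,|K_\mu(t;I,J)|. \tag{5}$$

**Lemma 7.** *The map $\mu\mapsto K_\mu(t;I,J)$ is continuous on $\mathcal P_m$. If $T=\hat\nu\in\mathcal B$, then $K_\mu(t;I,J)$ is the average of $(4\pi it)^{-1/2}Z_t(y-x)$ over $(x,y)\in I\times J$, where*
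$$Z_t(\xi)=\int e^{i(\xi+s)^2/4t}\,d\nu(s).$$

*Proof.* The function $\widehat{\mathbf 1_I}(-k)\widehat{\mathbf 1_J}(k)$ is integrable. So Lemma 5 gives, as $\zeta\to it$,
$$K_\mu(t;I,J)=\frac1{2\pi|I||J|}\int e^{-itk^2}\,T(k)\,\widehat{\mathbf 1_I}(-k)\,\widehat{\mathbf 1_J}(k)\,dk .$$
Weak convergence of measures implies almost everywhere convergence of their quantile functions. By (1), it therefore implies pointwise convergence of $A$, and hence of $T$. Since $|T|\le1$, continuity follows by dominated convergence. The second statement follows from (2) by letting $\zeta\to it$. ∎

### 3.2. Quadratic phases cancel the signs

**Proposition 8.** *Fix $m\ge\pi/2$. There are numbers $\Lambda_N\to\infty$ with the following property. If $0<z_1<\dots<z_N<1$ are algebraically independent over $\mathbb Q$ and $\mu=\frac mN\sum_j\delta_{z_j}$, then $T\in\mathcal B$ and*
$$\limsup_{t\downarrow0}|Z_t(2)|\ge\Lambda_N .$$

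*Proof.* Put $b=m/N$. For $n\le N$ and $\theta\in(\mathbb R/2\pi\mathbb Z)^n$, let
$$\Pi^{(n)}(\theta)=e^{b\Sigma(\theta_1)}\cdots e^{b\Sigma(\theta_n)},\qquad\tau_n(\theta)=\frac1{\Pi^{(n)}_{11}(\theta)}=\sum_{q\in\mathbb Z^n}c_n(q)e^{iq\cdot\theta}.$$
The function $\tau_n$ is smooth, so its Fourier series converges absolutely. With $|q|^2=\sum q_j^2$, define
$$P_n(\theta)=\sum_{q\in\mathbb Z^n}c_n(q)\,i^{|q|^2}e^{iq\cdot\theta},\qquad\Lambda_N=\sup_\theta|P_N(\theta)|.$$
These objects do not depend on the points $z_j$.

*Step 1: choosing the times.* Write $z=(z_1,\dots,z_N)$. By (4), $T(k)=\tau_N(2kz)$. So $T\in\mathcal B$ and
$$|Z_t(2)|=\Big|\sum_qc_N(q)\exp\Big(i\,\frac{2q\cdot z+(q\cdot z)^2}t\Big)\Big| .$$
The numbers $2z_j$, $z_j^2$ and $z_jz_l$ ($j<l$) are linearly independent over $\mathbb Q$. Given $\theta$, Kronecker's theorem provides a sequence $t\downarrow0$ along which, modulo $2\pi$,
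$$2z_j/t\to\theta_j,\qquad z_j^2/t\to\pi/2,\qquad z_jz_l/t\to0\quad(j<l).$$
Along this sequence $|Z_t(2)|\to|P_N(\theta)|$. It remains to prove that $\Lambda_N\to\infty$.

*Step 2: averaging out atoms.* We have
$$\Pi^{(n+1)}_{11}=\Pi^{(n)}_{11}\cosh b+\Pi^{(n)}_{12}e^{i\theta_{n+1}}\sinh b,\qquad|\Pi^{(n)}_{12}|<|\Pi^{(n)}_{11}|.$$
By the geometric series, the mean of $\tau_{n+1}$ over $\theta_{n+1}$ is $\tau_n/\cosh b$. That is, $c_{n+1}(q,0)=c_n(q)/\cosh b$. Averaging $P_N(0,\dots,0,\theta_{n+1},\dots,\theta_N)$ over its last $N-n$ variables gives
$$\Lambda_N\ge(\cosh b)^{-N}|P_n(0)|\qquad(n\le N). \tag{6}$$

*Step 3: summing over paths.* Fix $0<m'<\pi/2$ and take $n=\lfloor m'/b\rfloor\le N$. Lemma 6, applied to the first $n$ atoms, gives
$$\tau_n(\theta)=\sum_{l\ge0}(-1)^l\int_{\Delta_l\cap(0,nb)^{2l}}e^{iq(\mathbf u)\cdot\theta}\,d\mathbf u,\qquad q(\mathbf u)=\sum_{j=1}^{2l}(-1)^j\mathbf e_{\lceil u_j/b\rceil}.$$
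Here $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis of $\mathbb Z^n$, and the term $l=0$ equals $1$. The lemma gives this identity at the points $\theta=2k(z_1,\dots,z_n)$. These are dense in the torus, so it holds for all $\theta$. Reading off the Fourier coefficients, we obtain
$$P_n(0)=\sum_{l\ge0}\int_{\Delta_l\cap(0,nb)^{2l}}(-1)^l\,i^{|q(\mathbf u)|^2}\,d\mathbf u .$$

Fix $\mathbf u\in(0,m')^{2l}$ with distinct coordinates. For large $N$ the indices $\lceil u_j/b\rceil$ are distinct and at most $n$. Then $|q(\mathbf u)|^2=2l$, and the integrand equals $(-1)^li^{2l}=1$.

The integrands have modulus one, $nb\le m'$, and $\sum_l|\Delta_l\cap(0,m')^{2l}|=\sec m'$. Dominated convergence gives $P_n(0)\to\sec m'$ as $N\to\infty$. Since $(\cosh(m/N))^N\to1$, inequality (6) yields $\liminf\Lambda_N\ge\sec m'$. Now let $m'\uparrow\pi/2$. ∎

### 3.3. Proof of Theorem 1

Let $m=V/4\ge\pi/2$. For $L\in\mathbb N$, let $O_L$ be the set of $\mu\in\mathcal P_m$ such that
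$$t^{1/2}|K_\mu(t;I,J)|>L\quad\text{for some }t\in(0,1/L)\text{ and some }I,J .$$
This set is open by Lemma 7.

It is also dense. Any $\mu_0\in\mathcal P_m$ is the weak limit, as $N\to\infty$, of measures $\mu_N$ as in Proposition 8; one perturbs its quantiles slightly. Once $\Lambda_N>\sqrt{4\pi}\,L$, there is $t<1/L$ with $|Z_t(2)|>\sqrt{4\pi}\,L$. Since $Z_t$ is continuous, taking short intervals $I\ni-\frac12$ and $J\ni\frac32$ shows that $\mu_N\in O_L$.

By Baire's theorem, $\bigcap_LO_L$ contains an atomless measure. By (5) with $p=\infty$, the corresponding ramp has the required property. ∎

**Remark.** Each $O_L$ is open and dense, so it contains measures with densities in $C_c^\infty(0,1)$. Also, by scaling,
$$\|U_{a(\sqrt t\,\cdot)}(1)\|_{L^1\to L^\infty}=t^{1/2}\|U_a(t)\|_{L^1\to L^\infty}.$$
Hence $\|U_a(1)\|_{L^1\to L^\infty}$ is unbounded over smooth ramps with $1\le a\le e^{2\pi}$. So the constants in Theorems 2 and 3 cannot be bounded in terms of $V(a)$, $\inf a$ and $\sup a$ alone.

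## 4. Proof of Theorem 2

By (2), (3) and Lemma 5, it suffices to show that $1/A\in\mathcal B$. We use two classical forms of Wiener's lemma [8].

- **(W1)** If $f\in L^1(\mathbb R)$ and $1+\hat f$ has no real zero, then $1/(1+\hat f)\in\mathcal B$.
- **(W2)** If $\nu$ is a finite purely atomic measure and $\inf_{\mathbb R}|\hat\nu|>0$, then $1/\hat\nu\in\mathcal B$.

The function $\rho$ is constant on each interval that $Y$ collapses to an atom. So (1) can be written as
$$A_l(k)=\int_{y_1\le\dots\le y_{2l}}e^{2ik\sum_j(-1)^jy_j}\,\omega(\mathbf y)\,d\mu(y_1)\cdots d\mu(y_{2l}). \tag{7}$$
Here $\omega(\mathbf y)=\prod_i1/n_i!$, where the $n_i$ are the multiplicities of the distinct values among the $y_j$. The weight $\omega$ does not depend on $\mu$.

Write $\mu=\mu_{ac}+\mu_s$, and let $A^s$ be the function (1) associated with $\mu_s$. Lemma 5 gives $|A^s|\ge1$.

In case 1, $\mu_s$ is purely atomic. By (7), $A^s$ is then the transform of a purely atomic measure, and (W2) gives $1/A^s\in\mathcal B$. In case 2, $|\mu_s|(\mathbb R)<\pi/2$, and Lemma 6 gives $1/A^s\in\mathcal B$.

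Now expand (7) multilinearly. The terms involving only $\mu_s$ add up to $A^s$. Every other term has a factor $d\mu_{ac}(y_j)$, and $y_j$ has a nonzero coefficient in the phase. By Fubini's theorem, such a term is the transform of an absolutely continuous measure. The series converges in total variation, so $A-A^s$ is the transform of an $L^1$ function.

Since $L^1$ is an ideal in the algebra of measures,
$$A/A^s=1+(A-A^s)/A^s=1+\hat f\qquad\text{for some }f\in L^1 .$$
This function has no real zero. By (W1), $A^s/A\in\mathcal B$, and hence $1/A\in\mathcal B$. ∎

## 5. Proof of Theorem 3

In general $1/A\notin\mathcal B$, by Theorem 1. The next lemma lets us replace part of the $\mathcal B$-norm in (2) by a supremum norm.

**Lemma 9.** *Let $G\in\mathcal B$, and let $F=\hat\sigma$ with $\sigma$ a finite measure supported in $[-R,R]$, $R>0$. For $\operatorname{Re}\zeta>0$,*
$$|\Phi_\zeta(GF)|\le C|\zeta|^{-1/2}\big(1+R|\zeta|^{-1/2}\big)\|G\|_{\mathcal B}\|F\|_{L^\infty(\mathbb R)},$$
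*where $C$ is an absolute constant.*

*Proof.* By Fubini's theorem we may assume $G(k)=e^{iks_0}$. Fix $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$. By (2),
$$\Phi_\zeta(GF)=(4\pi\zeta)^{-1/2}\int\psi\,d\sigma,\qquad\psi(s)=\chi(s/R)\,e^{-(s_0+s)^2/4\zeta}.$$
Another application of Fubini's theorem gives $|\int\psi\,d\sigma|\le\|\psi\|_{\mathcal B}\|F\|_\infty$.

Write $-1/(4\zeta)=-\alpha+i\beta$, with $\alpha>0$ and $|\beta|\le1/(4|\zeta|)$. Then
$$\psi(s)=e^{-\alpha(s_0+s)^2}\cdot e^{i\beta(s_0^2+2s_0s)}\cdot\chi(s/R)e^{i\beta s^2}.$$
The first two factors have $\mathcal B$-norm $1$. By dilation invariance, the third has the same norm as $\psi_1(s)=\chi(s)e^{i\beta R^2s^2}$. The Cauchy–Schwarz inequality and Plancherel's theorem give
$$\|\psi_1\|_{\mathcal B}\le C\|\psi_1\|_2^{1/2}\|\psi_1'\|_2^{1/2}\le C(1+|\beta|R^2)^{1/2}.$$
This proves the lemma. ∎

To prove the theorem, put $c=\cosh^2(V/4)$, and on the real line set $\Theta=1-|A|^2/c$. Since $1\le|A|^2\le\|A\|_{\mathcal B}^2\le c$, we have
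$$\|\Theta\|_{\mathcal B}\le2,\qquad0\le\Theta\le1-\frac1c,\qquad T=\frac{\bar A}c\sum_{n\ge0}\Theta^n .$$
The series converges uniformly.

Truncate the measure representing $\Theta$ to write $\Theta=\Theta_0+\Theta_1$. Here $\Theta_0$ is the transform of a measure supported in some interval $[-R_0,R_0]$, and $\|\Theta_1\|_{\mathcal B}\le1/(4c)$. Then
$$\|\Theta_0\|_\infty+\|\Theta_1\|_{\mathcal B}\le\lambda:=1-\frac1{2c}.$$

Let $G=G_{x,y}\bar A/c$, whose $\mathcal B$-norm is bounded uniformly in $x,y$. Expand $\Theta^n$ by the binomial theorem. Apply Lemma 9 to each term, with the factors $G\Theta_1^{n-j}$ and $\Theta_0^j$ and with $R=(n+1)R_0$. This gives
$$|\Phi_\zeta(G\Theta^n)|\le C_a|\zeta|^{-1/2}(n+1)\lambda^n\max(1,|\zeta|^{-1/2}).$$
On the other hand, (2) gives
$$|\Phi_\zeta(G\Theta^n)|\le C_a|\zeta|^{-1/2}2^n .$$

Choose $\delta\in(0,\frac12)$, depending only on $V$, such that $2^{2\delta}\lambda^{1-2\delta}<1$. Take the geometric mean of the two bounds with weights $1-2\delta$ and $2\delta$, and sum over $n$. We obtain
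$$|\Phi_\zeta(G_{x,y}T)|\le C_a|\zeta|^{-1/2}\max(1,|\zeta|^{-1/2+\delta}).$$
The theorem follows from (3). ∎

## 6. Proof of Theorem 4

We construct media of fixed variation whose transmission coefficient $T$ correlates with a quadratic phase along a long arithmetic progression.

Write $e(x)=e^{2\pi ix}$. For a function $f(j)=\sum_\omega f_\omega\,e(\omega j/Q)$ on $\mathbb Z_Q=\mathbb Z/Q\mathbb Z$, put $\|f\|_W=\sum_\omega|f_\omega|$. This norm is submultiplicative and translation invariant.

Fix an integer $B>1$ with $B\equiv1\pmod 8$. For $d\ge1$, set
$$Q=B^d,\qquad M=64^d .$$
Thus $Q$ is odd and coprime to $M$.

### 6.1. A model with two mirrors

**Lemma 10.** *There is $C_B\ge1$, independent of $d$, with the following property. There are real functions $\varphi_1,\varphi_2$ on $\mathbb Z_Q$ with $\|e^{i\varphi_1}\|_W,\|e^{i\varphi_2}\|_W\le C_B$ such that*
$$T_*(j)=1\Big/\big[e^{\Sigma(\varphi_1(j))}e^{\Sigma(\varphi_2(j))}\big]_{11}$$
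*satisfies*
$$\Big|\sum_{j\in\mathbb Z_Q}e(-j^2/Q)\,T_*(j)\Big|\ge\tfrac13\,32^{-d}Q .$$

*Proof.* Fix a smooth real 1-periodic function $\sigma$ with $\sigma(x)=x$ for $|x|\le\frac14$. Let $C_\sigma$ be the sum of the absolute values of its Fourier coefficients. On $\mathbb Z_Q$, define $x_n(j)=\sigma(j/B^n)$ for $0\le n\le d$, and
$$\varphi=\frac{2\pi}d\sum_{n=0}^{d-1}(Bx_{n+1}-x_n)\,x_{d-n}.$$
Then $\|\varphi\|_W\le2\pi(B+1)C_\sigma^2$. Hence $\|e^{i\varphi}\|_W\le C_B:=\exp(2\pi(B+1)C_\sigma^2)$.

Next define the weight
$$\Psi(j)=\prod_{n=1}^d\max\big(0,\,1-4\operatorname{dist}(j/B^n,\mathbb Z)\big).$$
It has three properties.

*(a) If $\Psi(j)\ne0$, then $e^{id\varphi(j)}=e(j^2/Q)$.* In this case $x_n\equiv j/B^n\pmod1$ for all $n$. So the numbers $D_n=Bx_{n+1}-x_n$ are integers. Since $x_0=0$, we have $\sum_nD_nB^n=Qx_d\equiv j\pmod Q$. Therefore
$$\sum_nD_nx_{d-n}\equiv\frac jQ\sum_nD_nB^n\equiv\frac{j^2}Q\pmod1 .$$

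*(b) $\|\Psi\|_W=1$.* The periodic triangle function has nonnegative Fourier coefficients. Hence so does $\Psi$, and they sum to $\Psi(0)=1$.

*(c) $\sum_j\Psi(j)\ge16^{-d}Q$.* At least $(B/8)^d$ integers $j\in[0,Q)$ have all their base-$B$ digits at most $(B-1)/8$. For such $j$, every $j/B^n$ has fractional part at most $\frac18$. So $\Psi(j)\ge2^{-d}$.

By (a) and (c),
$$\sum_j\Psi(j)\,e(-j^2/Q)\,e^{id\varphi(j)}\ge16^{-d}Q .$$
By (b), the same lower bound holds in absolute value with $\Psi(j)$ replaced by some character. Since $Q$ is odd, we may write this character as $e(2j_0j/Q)$. Put $\varphi_2(j)=\varphi(j+j_0)$. Completing the square gives
$$\Big|\sum_je(-j^2/Q)\,e^{id\varphi_2(j)}\Big|\ge16^{-d}Q .$$

Take $\varphi_1$ to be a constant $\vartheta$. Then
$$T_*(j)=\frac1{\cosh^21+e^{i(\varphi_2(j)-\vartheta)}\sinh^21}=\frac1{\cosh^21}\sum_{n\ge0}(-\tanh^21)^n\,e^{in(\varphi_2(j)-\vartheta)} .$$
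Regard $\sum_je(-j^2/Q)T_*(j)$ as a function of $\vartheta$. Since $\cosh^21<3$ and $\tanh^21>\frac12$, its coefficient of $e^{-id\vartheta}$ has modulus at least $\frac13\,32^{-d}Q$. So the function has at least this modulus for some $\vartheta$. ∎

### 6.2. Realizing the model by a positive measure

Fix $m=2C_B$. Let $\mu_0\in\mathcal P_m$ have a density bounded by $\kappa$; necessarily $\kappa\ge m$. Put
$$h=\frac m{4\kappa M^2Q},\qquad k_j=\frac{2\pi}h\Big(\frac1M+\frac{2j}Q\Big)\quad(0\le j<Q).$$

**Lemma 11.** *There are measures $\mu_d\in\mathcal P_m$, supported in $\frac h2\mathbb Z$ and converging weakly to $\mu_0$ as $d\to\infty$, whose transmission coefficients satisfy*
$$T(k_j)=T_*(j)+O(1/M)\qquad(0\le j<Q).$$
*The implied constant depends only on $m$.*

*Proof.* Split $[0,1)$ into consecutive half-open intervals $\Omega_1,\dots,\Omega_{2M}$, each of $\mu_0$-mass $m/(2M)$. Each has length at least $m/(2\kappa M)=2MQh$. So each contains $MQ$ consecutive points of $\frac h2\mathbb Z$.

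Fix $l$, and let $\phi=\varphi_1$ if $l\le M$ and $\phi=\varphi_2$ otherwise. Since $Q$ is odd and $\|e^{i\phi}\|_W\le m/2$, we can write $e^{i\phi}$ as a finite sum
$$e^{i\phi(j)}=\sum_\alpha b_\alpha\,e(\vartheta_\alpha+2\omega_\alpha j/Q),\qquad b_\alpha\ge0,\qquad\sum_\alpha b_\alpha=\frac m2,$$
with $\vartheta_\alpha\in\mathbb R$ and $\omega_\alpha\in\mathbb Z$. If necessary, we add two cancelling terms to make the total exactly $m/2$.

By the Chinese remainder theorem, there are integers $n_\alpha$ with
$$n_\alpha h/2\in\Omega_l,\qquad n_\alpha\equiv\omega_\alpha\pmod Q,\qquad n_\alpha\equiv\lfloor M\vartheta_\alpha\rfloor\pmod M .$$
Define $\mu_d$ on $\Omega_l$ to be $M^{-1}\sum_\alpha b_\alpha\delta_{n_\alpha h/2}$. Then $\mu_d(\Omega_l)=\mu_0(\Omega_l)$ for all $l$. So the distribution functions of $\mu_d$ and $\mu_0$ differ by at most $m/(2M)$, and $\mu_d\to\mu_0$.

At the point $z=n_\alpha h/2$ we have
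$$e^{2ik_jz}=e(n_\alpha/M+2n_\alpha j/Q)=e(\vartheta_\alpha+2\omega_\alpha j/Q)+O(1/M).$$
Hence
$$\int_{\Omega_l}\Sigma(2k_jz)\,d\mu_d(z)=M^{-1}\Sigma(\phi(j))+O(M^{-2}).$$
Let $\Pi_l$ be the product of the factors in (4) that come from $\Omega_l$, at $k=k_j$. Their total mass is $m/(2M)$, so
$$\Pi_l=1+\int_{\Omega_l}\Sigma(2k_jz)\,d\mu_d(z)+O(M^{-2})=e^{\Sigma(\phi(j))/M}+O(M^{-2}).$$
Both $\Pi_l$ and $e^{\Sigma(\phi(j))/M}$ have operator norm at most $e^{m/(2M)}$. Replacing the factors one at a time gives
$$\Pi_1\cdots\Pi_{2M}=e^{\Sigma(\varphi_1(j))}e^{\Sigma(\varphi_2(j))}+O(1/M).$$
The $(1,1)$ entries of both products have modulus at least $1$. So their reciprocals also differ by $O(1/M)$. ∎

### 6.3. Refocusing

Consider the measure $\mu_d$ at the time
$$t=\frac{Qh^2}{8\pi}=\frac{c_0^2}{M^4Q},\qquad c_0=\frac m{4\kappa\sqrt{8\pi}}<1 .$$
By (4), $T$ is smooth and $2\pi/h$-periodic. So $T(k)=\sum_nc_ne^{iknh}$ with $\sum|c_n|<\infty$. Since $h^2/(4t)=2\pi/Q$, the function $Z_t$ of Lemma 7 is
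$$Z_t(\xi)=e^{i\xi^2/4t}\,S\Big(\frac\xi{2t}\Big),\qquad S(k)=\sum_nc_n\,e(n^2/Q)\,e^{iknh}.$$

The Gauss sum $\Gamma=\sum_{j\in\mathbb Z_Q}e(-j^2/Q)$ has modulus $\sqrt Q$, because $Q$ is odd. Completing the square gives $\sum_je((-j^2+2nj)/Q)=\Gamma\,e(n^2/Q)$. Therefore
$$S(k)=\frac1\Gamma\sum_{j=0}^{Q-1}e(-j^2/Q)\,T\Big(k+\frac{4\pi j}{Qh}\Big). \tag{8}$$
At $k=k_0$, the arguments of $T$ in (8) are exactly the $k_j$. By Lemmas 10 and 11, for large $d$,
$$|S(k_0)|\ge\sqrt Q\,\big(\tfrac13\,32^{-d}-O(64^{-d})\big)\ge\tfrac14\,32^{-d}\sqrt Q .$$
The function $\xi\mapsto S(\xi/2t)$ has period $4\pi t/h=Qh/2<1$. So there is $\xi_0\in[2,3]$ with $|Z_t(\xi_0)|=|S(k_0)|$.

Since $\mu_d$ is supported in $[0,1]$, formula (1) shows that $A$ is the transform of a measure on $[0,2]$. Hence $|T'|\le|A'|\le2\cosh m$ on $\mathbb R$. Together with $|T|\le1$ and (8), this gives $|S|+|S'|=O(\sqrt Q)$. Thus $|Z_t'|=O(\sqrt Q/t)$ on $[2,4]$.

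Take
$$\ell=t/M,\qquad I=(-\ell,0),\qquad J=(\xi_0,\xi_0+\ell).$$
On $I\times J$ we have $Z_t(y-x)=Z_t(\xi_0)+O(64^{-d}\sqrt Q)$. We also have $\sqrt Q=c_0t^{-1/2}M^{-2}$ and $32^{-d}=2^d/M$. So for large $d$, Lemma 7 gives
$$|K_{\mu_d}(t;I,J)|\ge\frac{32^{-d}\sqrt Q}{5\sqrt{4\pi t}}=\frac{c_0\,2^d}{5\sqrt{4\pi}}\cdot\frac1{tM^3}>\frac1{tM^3}. \tag{9}$$

### 6.4. Conclusion

Given $\varepsilon>0$, choose $B\ge64^{8/\varepsilon}$. Since $t\le1/Q$, we have $M\le Q^{\varepsilon/8}\le t^{-\varepsilon/8}$.

For $L\in\mathbb N$, let $O_L'$ be the set of $\mu\in\mathcal P_m$ for which there are $t\in(0,1/L)$ and $I,J$ with
$$|I|,|J|\ge t^{1+\varepsilon/8},\qquad|K_\mu(t;I,J)|>t^{-1+3\varepsilon/8}.$$
This set is open by Lemma 7. By (9), it contains $\mu_d$ for all large $d$. Since $\mu_d\to\mu_0$ and measures $\mu_0$ with bounded density are dense in $\mathcal P_m$, the set $O'_L$ is dense.

By Baire's theorem, $\bigcap_LO_L'$ contains an atomless measure. For this measure, (5) gives times $t_n\downarrow0$ such that, for all $p\in[2,\infty]$,
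$$\|e^{-it_nH}\|_{L^{p'}\to L^p}\ge t_n^{\frac2p(1+\varepsilon/8)-1+3\varepsilon/8}\ge t_n^{-(1-2/p)+\varepsilon/2}.$$
Let $a$ be the corresponding ramp. Passing from $H$ to $L_a$ costs a constant independent of $p$ and $n$. After we discard finitely many $t_n$, the spare factor $t_n^{-\varepsilon/2}$ absorbs it. This proves Theorem 4. ∎
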